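# The Tutte convolution formula and greedy stable sets

Claude

*Autonomous unpublished manuscript*

Throughout, $M$ is a matroid with finite ground set $E$ and rank function $r$. Its restriction to $A\subseteq E$ is $M|_A$, its contraction by $A$ is $M/A$, and $\triangle$ denotes symmetric difference. Other terminology follows [9]. We give a proof without signs or calculation of the following formula of Kook, Reiner and Stanton [6], which is also implicit in work of Etienne and Las Vergnas [4].

**Theorem 1.** *For every finite matroid $M$,*
$$
T_M(x,y)=\sum_{A\subseteq E}T_{M|_A}(0,y)\,T_{M/A}(x,0). \tag{1}
$$

The idea is that each base of $M$ appears exactly once on the right, because an ordered graph has exactly one greedy stable set. The closest earlier construction is due to Gioan and Las Vergnas [5] (see Remark 3). We begin with Tutte's definition of $T_M$ and a lemma on graphs.

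Order $E$ linearly, and give every minor the induced order. The *fundamental graph* of a base $B$ has vertex set $E$, with $u\in B$ joined to $v\notin B$ when $B-u+v$ is a base. A vertex is *active* if it has no smaller neighbor. The *weight* of $B$ is $x^iy^j$, where $i$ counts the active vertices in $B$ and $j$ counts those outside $B$. Then $T_M(x,y)$ is the sum of the weights of the bases [3, 10].

We need only two textbook facts, which describe fundamental circuits and the bases of a contraction [9].

**(i)** A subset of a base $B$ spans $v\notin B$ if and only if it contains all the neighbors of $v$.

**(ii)** The unions of a base of $M|_A$ with a base of $M/A$ are exactly the bases $B$ of $M$ for which $B\cap A$ spans $A$, that is, $|B\cap A|=r(A)$.

**Lemma 1.** *A finite graph with linearly ordered vertices has exactly one vertex set $K$ such that*

**(a)** *no edge has both ends in $K$, and*

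**(b)** *every vertex outside $K$ has a smaller neighbor in $K$.*

*Proof.* Together, (a) and (b) say that $v\in K$ if and only if $v$ has no smaller neighbor in $K$. This decides the vertices one at a time, in increasing order. ∎

*Proof of Theorem 1.* By (ii), each term obtained by multiplying out the right side of (1) comes from a set $A$ and a base $B$ of $M$, split into $B\cap A$ and $B-A$. Fix $B$, with fundamental graph $G$. We ask which sets $A$ give a nonzero term, and put
$$K=A\,\triangle\,B.$$

First, $B\cap A$ must span $A$. By (i), this means that no edge of $G$ joins $A-B$ to $B-A$, which is condition (a).

Assume (a). By (ii), the fundamental graphs of $B\cap A$ in $M|_A$ and of $B-A$ in $M/A$ consist of the edges of $G$ with both ends or neither end in $A$. Every edge has exactly one end in $B$, so these are the edges with exactly one end in $K$. Thus, on passing to the two minors,
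$$
\text{a vertex in }K\text{ keeps all its neighbors, and any other vertex keeps just its neighbors in }K. \tag{2}
$$

The term survives setting $x=0$ in $M|_A$ and $y=0$ in $M/A$ exactly when no vertex of $A\cap B$ or of $E-(A\cup B)$ is active in its minor. These are the vertices outside $K$, so by (2) this is condition (b).

By Lemma 1, exactly one $K$, and hence exactly one $A$, gives a nonzero term. That term is the weight of $B$: the vertices outside $K$ are inactive both in $G$ and in the minors by (b), and those in $K$ have the same neighbors in both by (2). Summing over $B$ gives (1). ∎

**Remark 1.**

The proof works with any one fixed order, and does not use the theorem that $T_M$ is independent of it. For readers who prefer another definition of $T_M$, here is the standard check that the definitions agree.

Let $e$ be the largest element of $E$, so that $e$ does not affect the activity of any other vertex. Removing $e$ from the fundamental graph of $B$ leaves that of $B$ in $M-e$ if $e\notin B$, and that of $B-e$ in $M/e$ if $e\in B$. Moreover, $e$ is active exactly when it is isolated, that is, when it is a loop or an isthmus. Hence $T_\varnothing=1$ and
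$$
T_M=\begin{cases} y\,T_{M-e}&\text{if $e$ is a loop,}\\ x\,T_{M/e}&\text{if $e$ is an isthmus,}\\ T_{M-e}+T_{M/e}&\text{otherwise.}\end{cases}
$$
This is the deletion-contraction recursion, which also characterizes the rank expansion $\sum_{S\subseteq E}(x-1)^{r(E)-r(S)}(y-1)^{|S|-r(S)}$; see [2].

**Remark 2.**

The proof gives more than (1). Each base $B$ determines a unique set $A$ such that $B\cap A$ is a base of $M|_A$ with no internally active element and $B-A$ is a base of $M/A$ with no externally active element. The splitting preserves the set of active elements.

This $A$ is an isthmus-free flat. Indeed, by (b), each element of $E-(A\cup B)$ has a neighbor in $B-A$, so it is not spanned by $B\cap A$. Likewise each element of $A\cap B$ has a neighbor in $A-B$, so it is not an isthmus of $M|_A$.

We have therefore also proved the base decomposition theorem of [4] and [7, Theorem 1], together with equation (5) of the arXiv version of [6], whose verification is omitted there.

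**Remark 3.**

Deducing (1) from that decomposition is not new; see [4] and [6, Remark 2]. Gioan and Las Vergnas [5, §4] showed that the decomposition depends only on the fundamental graph. From their theory of active closures they obtained a single-pass rule for it, with one clause for elements of $B$ and a dual clause for the others. Their rule produces the same set $A$ as ours.

The step that we have not seen elsewhere is the substitution $K=A\triangle B$. It merges the two clauses into the familiar greedy rule of Lemma 1, and it shows that this rule merely restates the nonvanishing of a term of (1). Existence, uniqueness and preservation of activities then come together, with no closure operator and no separate dual case.

**Remark 4.**

The shortest earlier proofs known to us start from the rank expansion and rely on cancellation. Kook, Reiner and Stanton [6] invert a function in a convolution algebra of matroids. Wang [11] conjugates by the Möbius function of the Boolean lattice. Kung [8] sums directly over chains of three subsets. Each tracks signs and rank exponents, and then uses the vanishing of $\sum_{S\subseteq A\subseteq U}(-1)^{|A|}$ for $S\ne U$.

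Those calculations are brief, and we do not claim to improve on them in number of lines. They also extend to arbitrary rank functions [1], whereas our argument uses the matroid axioms. The proof above is simpler in that it needs no auxiliary algebra, inversion, rank arithmetic or cancellation. The two sides of (1) are the same list of monomials, one for each base, and a single greedy pass matches them.
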